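# The exact order of the error in Rains's bound for longest increasing subsequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rains's mean identity gives an upper bound $\mu$ for the expected length of a longest increasing subsequence in a large family of models. He also predicted a fluctuation scale $\sigma$. We prove that the error in his bound is of order exactly $\sigma$, and that the variance is of order exactly $\sigma^2$, once $\sigma$ exceeds an absolute constant. All constants are absolute, and there is no regularity assumption on the parameters. We also determine every limit law that can occur as $\sigma\to\infty$, and we prove Rains's two conjectures for arbitrary parameter sets.

## 1. Introduction

### 1.1 The model and Rains's theorem

A *parameter set* $p=(t,q,r)$ consists of a number $t\ge0$ and two nonincreasing, nonnegative, summable sequences. Fix two nonzero parameter sets $p_\pm=(t^\pm,q^\pm,r^\pm)$ that are *compatible*, meaning $q_1^+q_1^-<1$ and $r_1^+r_1^-<1$.

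The model of [BR1, R] has an interval of rows with parameter $t^+$, and one row for each $q_i^+$ and each $r_i^+$. Columns are built from $p_-$ in the same way. Where a row parameter and a column parameter with product $x$ meet, we independently place:

- a Poisson$(x)$ number of uniform points, if either parameter is a $t$;
- a geometric number of points with ratio $x$, at a $(q,q)$ or $(r,r)$ site;
- one point with probability $x/(1+x)$, at a $(q,r)$ or $(r,q)$ site.

Let $\lambda$ be the maximal length of a weakly increasing sequence of points that uses each $q$-row and each $q$-column at most once. Equivalently, $\lambda$ is the first part of a partition drawn from a Schur measure with two arbitrary nonnegative specializations.

The extended length $L(\alpha_+,\alpha_-)\ge\lambda$ is obtained by adding a first $r$-row with parameter $\alpha_+$ and a first $r$-column with parameter $\alpha_-$, leaving their common corner empty. Put
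$$E_\pm(z)=e^{t^\pm z}\prod_i\frac{1+q_i^\pm z}{1-r_i^\pm z},\qquad \phi(z)=\frac{E_-(z)}{E_+(1/z)},\qquad f(s)=\log\phi(e^s)$$
for $s\in I=(\log r_1^+,-\log r_1^-)$. With $z=e^s$, the derivative $m=f'$ is
$$m(s)=t^-z+\sum_i\Big(\frac{q_i^-z}{1+q_i^-z}+\frac{r_i^-z}{1-r_i^-z}\Big)+\frac{t^+}{z}+\sum_i\Big(\frac{q_i^+}{z+q_i^+}+\frac{r_i^+}{z-r_i^+}\Big).$$

**Rains's theorem** [R, Theorem 3.2, Corollary 3.3, Theorem 5.1]. *For $s,s+\epsilon\in I$,*
$$\mathbb E\,e^{\epsilon L(e^s,e^{-s-\epsilon})}=e^{f(s+\epsilon)-f(s)},\qquad \mathbb E\,L(e^s,e^{-s})=m(s).\tag{1.1}$$
*Consequently $\mathbb E\lambda\le\mu:=\inf_I m$.*

If the infimum is attained, the minimizer $s_0$ is unique (Lemma 6), and Rains's scale factor is
$$\sigma=\big(m''(s_0)/2\big)^{1/3}.$$
Otherwise we put $\sigma=0$.

Multiplying all parameters of $p_\mp$ by $e^{\pm s_0}$ preserves the law of $\lambda$ and replaces $m(s)$ by $m(s+s_0)$. So we may assume $s_0=0$, and we then call the pair *centred*. Interchanging $p_+$ and $p_-$ replaces $m(s)$ by $m(-s)$.

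### 1.2 What was known

Rains conjectured that, when a fixed pair of parameter sets is repeated $n$ times, the bound is asymptotically sharp and $\sigma$ is the scale of Tracy–Widom and Baik–Rains fluctuations [R, Conjectures 5.2 and 5.4]. The strongest results I know of are the following.

- **First order.** Emrah, Janjigian and Seppäläinen [EJS1] proved first-order sharpness for exponential weights with rates $a_i+b_j$, and with it the exponential case of the first conjecture. Their estimates do not reach the scale $\sigma$.
- **Optimal-order bounds.** These are known for homogeneous exponential weights, through random matrices [LR] and through (1.1) [EJS2, EGO].
- **Tracy–Widom and Baik–Rains limits.** These are known for particular homogeneous models [BDJ, J1, BR2]. Tracy–Widom limits are also known for inhomogeneous models under ergodicity or edge-regularity hypotheses [GTW, EK, E].
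- **Other limits.** Finite and summable perturbations of the Airy kernel appear in [BBP, BP, D]. Some special models with growing rates are treated in [J2].

### 1.3 New results

Throughout, $c$ and $C$ denote positive absolute constants.

**Theorem 1.** *For every compatible pair the following hold.*

*(a) For all $x\ge0$, $\ \mathbb P\big(|\lambda-\mu|>x(1+\sigma)\big)\le Ce^{-cx}$. In particular,*
$$\mu-C(1+\sigma)\le\mathbb E\lambda\le\mu .$$

*(b) If $\sigma\ge C$, then*
$$\mu-C\sigma\le\mathbb E\lambda\le\mu-c\sigma,\qquad c\sigma^2\le\operatorname{Var}\lambda\le C\sigma^2 .$$

Part (b) lowers Rains's upper bound and gives a matching lower bound. The restriction on $\sigma$ is needed: in the Poisson model $\mu=2t$ and $\sigma=t^{1/3}$, and $t$ may be small. A single geometric site shows that the exponential rate in (a) is the best possible in this generality, although particular models have lighter tails. The constants in (b) come from a compactness argument and are not explicit.

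**Corollary 2.** *Let $G$ be the last-passage time across any finite rectangle of independent exponential weights with rates $a_i+b_j>0$. Let $\zeta$ minimize $\sum_i(a_i-z)^{-1}+\sum_j(b_j+z)^{-1}$ on $(-\min b_j,\min a_i)$. Let $\mu$ be the minimum value, and put $\sigma^3=\sum_i(a_i-\zeta)^{-3}+\sum_j(b_j+\zeta)^{-3}$. Then*
$$c\sigma\le\mu-\mathbb EG\le C\sigma,\qquad c\sigma^2\le\operatorname{Var}G\le C\sigma^2,\qquad \mathbb P(|G-\mu|>x\sigma)\le Ce^{-cx}.$$

We next describe all the limit laws. Let $\Omega$ be the set of pairs $\omega=(\beta,\tilde\beta)$ of nonincreasing nonnegative sequences with
$$\gamma:=1-\sum_i(\beta_i^3+\tilde\beta_i^3)\ge0 .$$
It is compact under coordinatewise convergence. Write $\tilde\omega=(\tilde\beta,\beta)$. By Lemma 6, a centred pair determines a point of $\Omega$ through
$$\beta_i=\frac{r_i^-}{\sigma(1-r_i^-)},\qquad\tilde\beta_i=\frac{r_i^+}{\sigma(1-r_i^+)}.\tag{1.2}$$
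Define
$$\Phi_\omega(w)=e^{\gamma w^3/3}\prod_i\frac{e^{-\beta_iw-\beta_i^2w^2/2}}{1-\beta_iw}\prod_i(1+\tilde\beta_iw)\,e^{-\tilde\beta_iw+\tilde\beta_i^2w^2/2}.$$

Put $\Lambda=\sum_i(\beta_i+\tilde\beta_i)$ if $\gamma=0$, and $\Lambda=\infty$ if $\gamma>0$. When $\Lambda<\infty$, put $\tau=\sum_i(\beta_i^2-\tilde\beta_i^2)$. Let $x_\omega=-\Lambda$ if $\Lambda<\infty$ and $\tau=0$, and let $x_\omega=-\infty$ otherwise. For $x>x_\omega$ set
$$A_\omega(x)=\frac1{2\pi i}\int_\Gamma\Phi_\omega(w)e^{-xw}\,dw .$$
The contour $\Gamma$ is oriented upward and is symmetric about $\mathbb R$. It meets $\mathbb R$ only at $1/2$, and it ends along the rays $w_0+(1\pm i)\mathbb R_+$. If $\Lambda=\infty$ we take $w_0=0$. Otherwise $w_0$ is any real number, not a zero or pole of $\Phi_\omega$, with $x+\Lambda+\tau w_0>0$. Section 5 shows that the integral converges and does not depend on this choice.

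Let $\mathcal A_{\omega,x}$ be the operator on $L^2(0,\infty)$ with kernel $A_\omega(x+y+y')$. Define
$$F_\omega(x)=\det(1-\mathcal A_{\omega,x}\mathcal A_{\tilde\omega,x})\quad(x>x_\omega),\qquad F_\omega(x)=0\quad(x\le x_\omega).$$

**Theorem 3.** *Each $F_\omega$ is a continuous distribution function with strictly negative mean. For any sequence of centred pairs with $\sigma_n\to\infty$ and $\omega_n\to\omega$,*
$$(\lambda_n-\mu_n)/\sigma_n\Rightarrow F_\omega,$$
*and all moments converge. Every $\omega\in\Omega$ occurs in this way.*

By compactness, there are no other limits as $\sigma\to\infty$. For $\omega=0$ we have $A_\omega=\operatorname{Ai}$ and $F_\omega=F_{\rm GUE}$. So the Lindeberg-type condition $\beta_1+\tilde\beta_1\to0$, together with $\sigma\to\infty$, already gives Tracy–Widom fluctuations and
$$\mathbb E\lambda=\mu-(1.771\ldots+o(1))\,\sigma .$$

Finally, let $p^n$ be obtained from $p$ by multiplying $t$ by $n$ and repeating each $q_i$ and each $r_i$ $n$ times. Write $\lambda^{(n)}$ and $L^{(n)}$ for the lengths associated with $(p_+^n,p_-^n)$. Let $G(\cdot\,;w)$ and $H(\cdot\,;w_+,w_-)$ be the distributions of [BR2].

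**Theorem 4 (Rains's conjectures).** *For every compatible pair, almost surely $\lambda^{(n)}=n\mu+O(n^{1/3}\log n)$.*

*Suppose the pair is centred, and put $\sigma_n=\sigma n^{1/3}$. Then $(L^{(n)}(\alpha_+,\alpha_-)-n\mu)/\sigma_n$ converges in law to:*

*(i) $F_{\rm GUE}$, if $\alpha_+,\alpha_-<1$ are fixed;*

*(ii) $G(\cdot\,;w_\pm)$, if $\alpha_\pm=e^{-2w_\pm/\sigma_n}$ and $\alpha_\mp<1$ is fixed;*

*(iii) $H(\cdot\,;w_+,w_-)$, if $\alpha_\pm=e^{-2w_\pm/\sigma_n}$ for both signs.*

*Next let $s_-<0<s_+$ be points of $I$ with $m(s_-)=m(s_+)=\mu_*$. Put $\sigma_\pm=|m'(s_\pm)|^{1/2}$, and let $N_\pm$ be independent standard normal variables. Then $(L^{(n)}(\alpha_+,\alpha_-)-n\mu_*)/\sqrt n$ converges in law to:*

*(iv) $\sigma_\pm(x_\pm+N_\pm)$, if $\log\alpha_\pm=|s_\pm|+x_\pm/(\sigma_\pm\sqrt n)$ and $\alpha_\mp<e^{|s_\mp|}$ is fixed;*

*(v) $\max_\pm\sigma_\pm(x_\pm+N_\pm)$, if both parameters are scaled as in (iv).*

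In (iv) and (v), [R] prints the Gaussian means as $x_\pm$. With that scaling they should be $\sigma_\pm x_\pm$. The positivity hypotheses in Rains's conjecture hold automatically, by Lemma 6.

The proofs use three ideas. A Möbius change of variable represents $m-\mu$ by a positive measure of mass $\sigma^3$. The Szegő recursion turns the mean identity into a lower-tail bound. A single explicit family of curves serves as descent contours for all parameter sets.

## 2. Toeplitz identities

Let $W(u)=1/\big(E_+(-u)E_-(-1/u)\big)$, which is analytic in $q_1^-<|u|<1/q_1^+$. Let $D_n[\psi]$ be the $n\times n$ Toeplitz determinant formed from the Laurent coefficients of $\psi$ in this annulus, with $D_0=1$. Theorem 2.3 of [R] is equivalent to
$$\sum_{k=0}^n(\alpha_+\alpha_-)^{n-k}\,\mathbb P\big(L(\alpha_+,\alpha_-)\le k\big)=\frac{D_n[(1+\alpha_+u)(1+\alpha_-/u)W]}{Z\,E_-(\alpha_+)E_+(\alpha_-)}\tag{2.1}$$
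for $\alpha_\pm r_1^\mp<1$. Here $Z=1/\mathbb P(\lambda=0)<\infty$ is the Cauchy product.

For $s\in I$ put $L_s^+=L(e^s,0)$ and $L_s^-=L(0,e^{-s})$. An increasing sequence cannot use both the extra row and the extra column, so
$$L(e^s,e^{-s'})=\max(L_s^+,L_{s'}^-).\tag{2.2}$$
For $n\ge0$ define
$$F_n=\mathbb P(\lambda\le n),\qquad g_n(s)=\frac{\mathbb P(L_s^+\le n)}{F_n},\qquad h_n(s)=\frac{\mathbb P(L_s^-\le n)}{F_n}.$$
These numbers lie in $(0,1]$ and tend to $1$ as $n\to\infty$. By stochastic monotonicity, $g_n$ is nonincreasing in $s$ and $h_n$ is nondecreasing in $s$. We write $\Delta g_n=g_n-g_{n-1}$, and similarly for other sequences.

The next lemma restates the Szegő recursion and the Christoffel–Darboux formula; compare [Bax, BR2].

**Lemma 5.** *There are numbers $\kappa_n,\tilde\kappa_n\ge0$, independent of $s$, such that for $n\ge1$*
$$\Delta g_n(s)=\kappa_ne^{ns-f(s)}h_{n-1}(s),\qquad\Delta h_n(s)=\tilde\kappa_ne^{f(s)-ns}g_{n-1}(s),\tag{2.3}$$
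$$1-\frac{F_{n+1}F_{n-1}}{F_n^2}=\kappa_n\tilde\kappa_n=\Big(\frac{g_n(s)}{g_{n-1}(s)}-1\Big)\Big(\frac{h_n(s)}{h_{n-1}(s)}-1\Big).\tag{2.4}$$
*For distinct $s,s'\in I$ and $\vartheta=e^{s-s'}$,*
$$S_n:=\sum_{k=0}^n\vartheta^{n-k}\,\mathbb P\big(L(e^s,e^{-s'})\le k\big)=F_n\,\frac{g_n(s)h_n(s')-\vartheta^{n+1}e^{f(s')-f(s)}g_n(s')h_n(s)}{1-\vartheta}.\tag{2.5}$$

*Proof.* We have $D_n[W]=ZF_n>0$. Put
$$P_n(z)=\frac{D_n[(1+zu)W]}{D_n[W]},\qquad Q_n(z)=\frac{D_n[(1+z/u)W]}{D_n[W]}.$$
Their coefficients of $z^n$ are $\kappa_n=D_n[uW]/D_n[W]$ and $\tilde\kappa_n=D_n[W/u]/D_n[W]$. The symbol $W$ is a limit of products of factors $1+xu^{\pm1}$ and $(1-xu^{\pm1})^{-1}$ with $x\ge0$. Each factor has a totally nonnegative Toeplitz matrix. By Cauchy–Binet so does $W$, and hence $\kappa_n,\tilde\kappa_n\ge0$.

Call $\psi_1$ and $\psi_2$ orthogonal if $\psi_1\psi_2W$ has constant term zero. By Heine's formula, $P_n(-1/u)$ is orthogonal to $u,\dots,u^n$, and $Q_n(-u)$ is orthogonal to $u^{-1},\dots,u^{-n}$. It follows that
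$$P_n(z)=P_{n-1}(z)+\kappa_nz^nQ_{n-1}(1/z).$$
Indeed, at $z=-1/u$ the difference of the two sides lies in the span of $u^{-1},\dots,u^{1-n}$ and is orthogonal to $u,\dots,u^{n-1}$. It vanishes because $D_{n-1}[W]\ne0$.

By (2.1), $g_n(s)=P_n(e^s)/E_-(e^s)$ and $h_n(s)=Q_n(e^{-s})/E_+(e^{-s})$. The recursion and its mirror image therefore give (2.3). The first equality in (2.4) is the Desnanot–Jacobi identity, and the second follows from (2.3).

Finally,
$$\frac{D_n[(1+zu)(1+z'/u)W]}{D_n[W]}=\frac{P_n(z)Q_n(z')-(zz')^{n+1}P_n(1/z')Q_n(1/z)}{1-zz'}.$$
Both sides are polynomials in $z$ of degree at most $n$, with constant term $Q_n(z')$. At $z=-1/u$, both are orthogonal to $u,\dots,u^n$ for the weight $(1+z'/u)W$. For small $z'\neq0$ these conditions determine the polynomial, which proves the identity. With (2.1) it gives (2.5). ∎

By (2.4), the sequence $F_n$ is log-concave. So is $n\mapsto\mathbb P(L_s^\pm\le n)$, because $L_s^\pm$ is the variable $\lambda$ of another compatible pair. (Stronger log-concavity results for the Plancherel and Meixner cases are in [BKM].)

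By (2.3), $g_n(s)$ and $h_n(s)$ are the distribution functions of nonnegative integer variables $X_s$ and $Y_s$. Taking these independent of $\lambda$, we have
$$L_s^+\overset d=\max(\lambda,X_s),\qquad L_s^-\overset d=\max(\lambda,Y_s).\tag{2.6}$$
Compare (2.3) at $s$ and at $s+\epsilon$, and use $g_0=e^{-f}h_0$ for the atom at $0$. This gives
$$\mathbb Ee^{\epsilon X_s}=e^{f(s+\epsilon)-f(s)}\ \mathbb E\,\frac{h_N(s)}{h_N(s+\epsilon)},\qquad N=(X_{s+\epsilon}-1)_+.\tag{2.7}$$
For $\epsilon>0$ the ratio is at most $1$. Using also symmetry and (1.1), we obtain, whenever the arguments lie in $I$,
$$\mathbb Ee^{\epsilon\lambda},\ \mathbb Ee^{\epsilon X_s}\le e^{f(s+\epsilon)-f(s)},\qquad\mathbb Ee^{\epsilon Y_s}\le e^{f(s)-f(s-\epsilon)}.\tag{2.8}$$

## 3. The structure of $m$

Suppose that no $r_i^\pm$ equals $1$. We do not yet assume $0\in I$. Choose $a,b>0$ with $a+b=1$ and $q_1^+<a/b<1/q_1^-$. For complex $\xi$ and $z=e^\xi$ put
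$$v=v(\xi)=\frac{z-1}{a+bz},\qquad\text{so that}\qquad z=\frac{1+av}{1-bv},\qquad\frac{dv}{d\xi}=(1+av)(1-bv).$$
Attach a pair $(\eta,\nu)$ to each individual parameter:
$$t\mapsto(0,t),\qquad q\mapsto\Big(\frac{-q}{1+q},\frac q{(1+q)^2}\Big),\qquad r\mapsto\Big(\frac r{1-r},\frac r{(1-r)^2}\Big).$$
For an $r$-parameter, $\nu=\eta(1+\eta)$. Summing over the parameters of each set, define
$$\rho=\sum_{p_-}\nu\,(b+\eta)\,\delta_{b+\eta}+\sum_{p_+}\nu\,(a+\eta)\,\delta_{-(a+\eta)}.$$
By the choice of $a/b$, every term is nonnegative except those coming from an $r>1$.

**Lemma 6.** *As meromorphic functions,*
$$m(\xi)=m(0)+m'(0)\,v+\int\frac{v^2}{1-yv}\,\rho(dy).\tag{3.1}$$
*If $0\in I$ and $m'(0)=0$, then $m'(s)$ has the sign of $s$ throughout $I$. In that case $\rho$ is a positive measure of mass $\sigma^3>0$, it is supported in $[-1-\sigma,1+\sigma]$, and (1.2) defines a point of $\Omega$.*

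*Proof.* A parameter of $p_-$ contributes to $m(\xi)-m(0)$ the amount
$$\frac{\nu(z-1)}{1-\eta(z-1)}=\frac{\nu v}{1-yv}=\nu v+\frac{\nu y\,v^2}{1-yv},\qquad y=b+\eta .$$
For $p_+$, replace $(z,v,b)$ by $(1/z,-v,a)$. Summing gives (3.1), since $v=\xi+O(\xi^2)$.

Suppose $0\in I$ and $m'(0)=0$. Then $\rho$ is positive and nonzero, with mass $m''(0)/2$. For $s\in I$ and an atom coming from $p_-$,
$$1-yv=(1-bv)\big(1-\eta(z-1)\big)>0,$$
and the same positivity holds for $p_+$. So the $v$-derivative of the integrand, $v(2-yv)/(1-yv)^2$, has the sign of $v$, which is the sign of $s$.

The $t$- and $q$-atoms lie in $[-1,1]$. Each $r$-atom has mass at least $\eta^3$. This proves the remaining claims. ∎

For a centred pair write $M=m-\mu$ and $\bar\sigma=1+\sigma$.

**Lemma 7.** *Let the pair be centred, with $t^\pm>0$. Suppose $K\ge1$, $s\in I$ and $M(s)\le K\bar\sigma$. Put $\epsilon=1/(30K\bar\sigma)$. Then $[s-\epsilon,s+\epsilon]\subset I$, and $M\le2K\bar\sigma$ on this interval.*

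*Proof.* We show that $|M'|\le15M^2$ wherever $M\ge\bar\sigma$. By symmetry take $s>0$, so that $v>0$. For each atom $y$,
$$\frac d{ds}\log\frac{v^2}{1-yv}=\Big(a+\frac1v\Big)(1-bv)\Big(1+\frac1{1-yv}\Big)\le\Big(1+\frac1v\Big)\Big(2+\frac{(y-b)v}{1-yv}\Big).$$
The last fraction is at most $1$ if $y\le b$ or $yv\le1/2$. In the remaining case $y=b+\eta$ is an $r$-atom with $yv>1/2$. Then $1+1/v\le3(1+\eta)$, and
$$M\ge\frac{\eta(1+\eta)\,y\,v^2}{1-yv}\ge\frac{1+\eta}2\cdot\frac{(y-b)v}{1-yv}.$$
In every case the logarithmic derivative is at most $3(1+1/v)+6M$.

If $v\le1/(2\bar\sigma)$, then $M\le2\sigma^3v^2<\bar\sigma$. So $M\ge\bar\sigma$ implies $1+1/v\le3\bar\sigma\le3M$, and therefore $0\le M'\le15M^2$.

Thus $1/\max(M,\bar\sigma)$ is $15$-Lipschitz on $I$. Since $t^\pm>0$, the function $M$ tends to infinity at both ends of $I$. The lemma follows. ∎

## 4. Proof of Theorem 1(a)

Assume first that $t^\pm>0$. Then the infimum is attained, and we centre the pair.

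**Step 1: upper tails.** Suppose $M(s)\le K\bar\sigma$ with $K\ge1$. By Lemma 7 and (2.8), each of $\lambda,X_s,Y_s$ exceeds $\mu+x\bar\sigma$ with probability at most $e^{1/15}e^{-x/(30K)}$. By (2.6),
$$\mathbb P(L_s^\pm>\mu+x\bar\sigma)\le4e^{-x/(30K)}.\tag{4.1}$$
The case $s=0$, $K=1$ gives the required upper tail for $\lambda$.

**Step 2: balancing the two boundaries.** Put $l=\mu-\bar\sigma$ and $U^\pm(s)=\mathbb E(L_s^\pm-l)_+$. These functions are continuous on $I$, by (2.1) and dominated convergence. The function $U^+$ is nondecreasing and $U^-$ is nonincreasing. The mean identity and (2.2) give
$$U^+(s)+U^-(s)\ge m(s)-l=M(s)+\bar\sigma.\tag{4.2}$$
Also $U^\pm(0)\le121\bar\sigma$, by (4.1).

We claim that some $s\in I$ satisfies
$$U^+(s)\ge\bar\sigma/2,\qquad U^-(s)\ge\bar\sigma/2,\qquad M(s)\le121\bar\sigma.\tag{4.3}$$
If $s=0$ fails, we may assume by symmetry that $U^-(0)<\bar\sigma/2$. As $s$ decreases to $\inf I$, the value $U^+(s)$ stays at most $121\bar\sigma$ while $M(s)\to\infty$. Hence $U^-(s)\to\infty$. Choose $s<0$ with $U^-(s)=\bar\sigma/2$. Then (4.2) gives the other two inequalities.

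Fix this $s$. By (4.1), $\mathbb E(L_s^\pm-l)_+^2\le C\bar\sigma^2$. By (4.3) and Cauchy–Schwarz, $\mathbb P(L_s^\pm>l)\ge c$. Using (4.1) again,
$$\mathbb P(l<L_s^\pm\le l+C\bar\sigma)\ge c/2 .$$
So each of $L_s^\pm$ has an atom of mass at least $2\delta$ at some integer greater than $l$. Here $\delta=c_1/\bar\sigma$ with an absolute $c_1\in(0,1)$. By log-concavity of the distribution functions,
$$\log\frac{\mathbb P(L_s^\pm\le n)}{\mathbb P(L_s^\pm\le n-1)}\ge2\delta\qquad(1\le n\le l).\tag{4.4}$$

**Step 3: removing the boundaries.** Let $d_n=\log(F_n/F_{n-1})$. This sequence is nonnegative and nonincreasing. By (2.4) and (4.4), for $1\le n\le l$,
$$d_n-d_{n+1}\ge\kappa_n\tilde\kappa_n\ge(\Delta\log g_n)(\Delta\log h_n)\ge(2\delta-d_n)_+^2 .$$
Suppose $d_n\le\delta$ for some $1\le n\le l-1/\delta$. Then $d_j-d_{j+1}\ge\delta^2$ for every integer $j\in[n,l]$. There are more than $1/\delta$ such integers, so $d_n>\delta$, a contradiction.

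Therefore $d_n>\delta$ for all $1\le n\le l-1/\delta$. Summing gives
$$F_n\le e^{2-\delta(l-n)}\qquad(n\ge0),$$
which is the required lower tail.

**Step 4: general $t^\pm$.** Add $\epsilon$ to both $t^\pm$, so that $m_\epsilon(s)=m(s)+2\epsilon\cosh s$. By (2.1) the law of $\lambda$ converges as $\epsilon\downarrow0$. It suffices to show that $\mu_\epsilon\to\mu$ and $\sigma_\epsilon\to\sigma$. The first is clear. If $m$ has a critical point, that point is nondegenerate by Lemma 6, and the second follows from the implicit function theorem.

Otherwise we may assume $m'>0$. Then $m$ is bounded near $\inf I$, so $p_+$ consists of finitely many $q$'s. Hence $\inf I=-\infty$, and $m$ is analytic in $e^s$ at $e^s=0$. The minimizers $s_\epsilon$ tend to $-\infty$, so $m''(s_\epsilon)\to0$. Moreover $2\epsilon\cosh s_\epsilon\le\mu_\epsilon-\mu\to0$. Thus $\sigma_\epsilon\to0=\sigma$. ∎

## 5. The limit laws

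### 5.1 A Fredholm determinant

For a centred pair put
$$J_k=\frac1{2\pi i}\oint\phi(z)z^{-k-1}\,dz .$$
The contour is any simple positively oriented loop that crosses $\mathbb R$ once in $(0,1/r_1^-)$, once in $(-\infty,-q_1^+)$, and nowhere else. Define $\tilde J_k$ in the same way with $p_\pm$ interchanged. Let $\mathcal J_l=(J_{l+1+i+j})_{i,j\ge0}$, and define $\tilde{\mathcal J}_l$ likewise. Then
$$\mathbb P(\lambda\le l)=\det(1-\mathcal J_l\tilde{\mathcal J}_l)\qquad(l\ge0).\tag{5.1}$$

When all $q_i^\pm,r_i^\pm<1$, both contours may be taken to be the unit circle, and (5.1) is the Borodin–Okounkov formula [BO] for $D_l[W]/Z$. In general, choose both loops in $|z|>1$ and multiply every parameter by $\vartheta$. For $\vartheta$ in a thin complex neighbourhood of $[0,1]$, no singularity meets the loops, and $J_k,\tilde J_k$ decay exponentially, uniformly in $\vartheta$. So the determinant and $D_l[W]/Z$ are both analytic there. They agree for small $\vartheta>0$, hence at $\vartheta=1$.

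### 5.2 A descent contour for all parameters

**Lemma 8.** *In the setting of (3.1) there is a curve $\xi(s)=s+i\theta(s)$, $0\le s\le s_*$, depending only on $a$, with the following properties.*

1. *The function $\theta$ increases strictly from $0$ to $\pi$, and $e^{s_*}>a/b$.*
2. *Uniformly in $a$, we have $\theta(s)\le Cs$, and $\theta(s)=s+O(s^2)$ as $s\to0$.*
3. *For $0<s<s_*$ and $v=v(\xi(s))$, we have $1/|v|\le1+1/s$ and*
$$\frac d{ds}\log\big|\phi(e^{\xi(s)})\big|=m(0)-\int\frac{\rho(dy)}{|1/v-y|^2}.\tag{5.2}$$

*Proof.* We take the curve $|a+be^\xi|=e^{bs}$. Its equation is
$$\sin^2\frac\theta2=T(s):=\frac{a^2e^{-s}+2ab+b^2e^s-e^{(b-a)s}}{4ab}.$$
Direct calculation gives $T(0)=T'(0)=0$ and $T''-T=e^{(b-a)s}-\frac12$. Hence $T(s)=s^2/4+O(s^3)$ uniformly in $a$, and
$$T'(s)=\int_0^s\cosh(s-u)\big(e^{(b-a)u}-\tfrac12\big)du\ \ge\ \int_0^s\cosh(s-u)\big(e^{-u}-\tfrac12\big)du=\tfrac12se^{-s}.$$
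Since $T\to\infty$, there is a unique $s_*>0$ with $T(s_*)=1$. There $|a-be^{s_*}|=e^{bs_*}>a$, which forces $be^{s_*}>a$. This proves 1 and 2.

On the curve, $|v|=|e^\xi-1|e^{-bs}\ge1-e^{-s}$, so $1/|v|\le1+1/s$.

The function $\log(a+be^\xi)-b\xi$ has derivative $abv$, and its real part vanishes on the curve. Hence $\operatorname{Re}(v\xi')=0$. Since $v^2=2v\operatorname{Re}v-|v|^2$ and $\operatorname{Re}\xi'=1$, we also get $\operatorname{Re}(v^2\xi')=-|v|^2$. So for every real $y$,
$$\operatorname{Re}\frac{v^2\xi'}{1-yv}=\frac{\operatorname{Re}(v^2\xi')-y|v|^2\operatorname{Re}(v\xi')}{|1-yv|^2}=-\frac1{|1/v-y|^2}.$$
Multiplying (3.1) by $\xi'$ and taking real parts gives (5.2). ∎

### 5.3 Asymptotics of $J_k$

Take a sequence of centred pairs with $\sigma_n\to\infty$ and $\omega_n\to\omega=(\beta,\tilde\beta)$. We usually suppress the index $n$. Put
$$\Phi_n(w)=e^{-\mu w/\sigma}\,\phi(e^{w/\sigma})/\phi(1),$$
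and let $\pi_n$ be the image of the probability measure $\rho/\sigma^3$ under $y\mapsto y/\sigma$.

The atom of $\pi_n$ coming from $r_i^-$ has location tending to $\beta_i$ and mass tending to $\beta_i^3$. The same holds for $r_i^+$, with $-\tilde\beta_i$ and $\tilde\beta_i^3$. Apart from the first $k$ such atoms on each side, all atoms lie within $k^{-1/3}+1/\sigma$ of $0$. Hence
$$\pi_n\Rightarrow\pi_\omega:=\gamma\delta_0+\sum_i\beta_i^3\delta_{\beta_i}+\sum_i\tilde\beta_i^3\delta_{-\tilde\beta_i}.$$
Also $\sigma v(w/\sigma)\to w$ locally uniformly, whatever the values of $a$. So (3.1) gives
$$\frac{\Phi_n'}{\Phi_n}(w)=\frac{M(w/\sigma)}\sigma\longrightarrow\int\frac{w^2}{1-yw}\,\pi_\omega(dy)=\frac{\Phi_\omega'}{\Phi_\omega}(w),\tag{5.3}$$
locally uniformly away from the zeros and poles of $\Phi_\omega$. In particular, $\Phi_n\to\Phi_\omega$ locally uniformly on $\mathbb C\setminus\{w\in\mathbb R:|w|\ge1\}$.

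**Lemma 9.** *Let $x_0>x_\omega$. On $[x_0,\infty)$ the integral defining $A_\omega$ converges absolutely, is continuous, and is $O(e^{-x/2})$. With $x_k=(k-\mu)/\sigma$,*
$$\sup_{k:\ x_k\ge x_0}e^{x_k/2}\,\Big|\frac{\sigma J_k}{\phi(1)}-A_\omega(x_k)\Big|\longrightarrow0 .$$

*Proof.* Choose $w_0$ as in the definition of $A_\omega(x_0)$. Multiply the parameters of $p_\mp$ by $e^{\pm w_0/\sigma}$. For large $n$ no rescaled $r$ equals $1$, because $w_0$ is not a zero or pole of $\Phi_\omega$. Apply Lemma 8 to the rescaled pair, and write $\hat\rho,\hat v$ for its measure and Möbius coordinate. Consider the curve
$$w_n(u)=w_0+\sigma\xi(u/\sigma),\qquad0\le u\le\sigma s_* .$$
It satisfies $\operatorname{Re}w_n(u)=w_0+u$, and $w_n(u)\to w_0+(1+i)u$ for fixed $u$. By (5.2),
$$\frac d{du}\log\big|\Phi_n(w_n)e^{-x_0w_n}\big|=\frac{M(w_0/\sigma)}\sigma-x_0-B_n(u),\qquad B_n(u)=\frac1\sigma\int\frac{\hat\rho(dy)}{|1/\hat v-y|^2}.\tag{5.4}$$
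Moreover $|\sigma\hat v|^{-1}\le2/R$ whenever $u\ge R$ and $\sigma\ge R$.

We claim that there are $\delta,R_0>0$ such that (5.4) is at most $-\delta$ for all $u\ge R_0$ and all large $n$.

*Case $\Lambda=\infty$.* Here $w_0=0$, and
$$\liminf_n\inf_{u\ge R}B_n(u)\ge\int\frac{\pi_\omega(dy)}{(2/R+|y|)^2}.$$
The right side tends to infinity with $R$, which proves the claim.

*Case $\Lambda<\infty$.* Put $\lambda_i^-=\beta_i/(1-\beta_iw_0)$ and $\lambda_i^+=\tilde\beta_i/(1+\tilde\beta_iw_0)$. For the rescaled $r_i^\pm$ we have $\eta/\sigma\to\lambda_i^\pm$. Suppose this limit is nonzero. The corresponding atom then has mass $\sigma^3((\lambda_i^\pm)^3+o(1))$ and distance $\sigma(|\lambda_i^\pm|+o(1))$ from $0$. Its contribution to $B_n(u)$ therefore tends to $\lambda_i^\pm$, uniformly in $u\ge R$, as first $n\to\infty$ and then $R\to\infty$.

Take $k$ so large that $|w_0|\max(\beta_{k+1},\tilde\beta_{k+1})<1$. Keep the terms with $i\le k$ and $\lambda_i^\pm\ne0$. For large $n$ these include every term with rescaled $r>1$, so the discarded terms are nonnegative. Letting $k\to\infty$ gives
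$$\lim_{R\to\infty}\liminf_n\inf_{u\ge R}B_n(u)\ge\sum_i(\lambda_i^-+\lambda_i^+).$$
On the other hand, (5.3) gives
$$M(w_0/\sigma)/\sigma\longrightarrow\sum_i(\lambda_i^-+\lambda_i^+)-\Lambda-\tau w_0 .$$
Since $x_0+\Lambda+\tau w_0>0$, the claim follows.

The values $\Phi_n(w_n(R_0))$ converge. Hence, with $K$ independent of large $n$,
$$\big|\Phi_n(w_n(u))e^{-x_0w_n(u)}\big|\le Ke^{-\delta u}\qquad(u\ge R_0).\tag{5.5}$$
Letting $n\to\infty$ gives the same bound for $\Phi_\omega$ on the limiting ray.

Fix $R>\max(R_0,|w_0|+1)$. Let $\Gamma_n$ consist of the segment from $1/2$ to $w_n(R)$, the curve $w_n(u)$ for $u\ge R$, and their complex conjugates. By Lemma 8(1), for large $n$ its image under $z=e^{w/\sigma}$ is a permitted loop for $J_k$. Thus
$$\frac{\sigma J_k}{\phi(1)}=\frac1{2\pi i}\int_{\Gamma_n}\Phi_n(w)e^{-x_kw}\,dw .$$

On $\Gamma_n$ we have $\operatorname{Re}w\ge1/2$, so $|e^{-(x-x_0)(w-1/2)}|\le1$ for $x\ge x_0$. By Lemma 8(1) and (2), the length of $w_n([0,u])$ is at most $Cu$. So by (5.5), after multiplication by $e^{x/2}$, the part $u\ge R$ contributes $O(Re^{-\delta R})$, uniformly in large $n$ and in $x\ge x_0$. The same is true for $\Gamma$.

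Finally, deform the segment into the fixed segment from $1/2$ to $w_0+(1+i)R$, followed by a segment of length $o(1)$. On these segments $\Phi_n\to\Phi_\omega$ uniformly. Let $n\to\infty$ and then $R\to\infty$. ∎

### 5.4 Proof of Theorem 3

**Every $\omega$ occurs.** For $i\le\sqrt n$ choose $r_i^\pm$ so that $\eta_i^-=n\beta_i$ and $\eta_i^+=n\tilde\beta_i$. Take no other $r$'s and no $q$'s, and put
$$t^\pm=\gamma n^3+\sum_i\eta_i^\mp(1+\eta_i^\mp).$$
Then $m'(0)=0$ and $\sigma^3=\rho(\mathbb R)\sim n^3$, so $\omega_n\to\omega$. Lemma 9 therefore applies to every $\omega$. Since $J_k$ does not depend on $w_0$, neither does $A_\omega$.

**Convergence for $x>x_\omega$.** Let $l=\lfloor\mu+\sigma x\rfloor$. The matrix $\mathcal J_l/\phi(1)$ is represented on step functions in $L^2(0,\infty)$ by the kernel
$$\sigma J_{l+1+\lfloor\sigma y\rfloor+\lfloor\sigma y'\rfloor}/\phi(1).$$
By Lemma 9 and dominated convergence, this kernel converges to that of $\mathcal A_{\omega,x}$ in Hilbert–Schmidt norm. Likewise $\phi(1)\tilde{\mathcal J}_l\to\mathcal A_{\tilde\omega,x}$.

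To apply (5.1) we check that $l\ge0$ for large $n$. We have $\mu\ge\sum\eta$, summed over the $r$-parameters. The $t$- and $q$-parameters have total $\nu$ at most $\mu$. Suppose $\mu/\sigma$ is bounded along a subsequence. Then $\pi_n([-\epsilon,\epsilon])=O(\epsilon^2)+o(1)$ along it, so $\gamma=0$ and $\Lambda\le\liminf\mu/\sigma$. Dividing the equation $m'(0)=\sum_{p_-}\nu-\sum_{p_+}\nu=0$ by $\sigma^2$ gives $\tau=0$. So in all cases $\liminf\mu/\sigma\ge-x_\omega$, as needed.

Now (5.1) gives $\mathbb P(\lambda\le\mu+\sigma x)\to F_\omega(x)$. By Lemma 9, $F_\omega$ is continuous on $(x_\omega,\infty)$.

**The endpoint.** Suppose $x_\omega=-\Lambda$ is finite. Then $\gamma=\tau=0$, so $\beta_1,\tilde\beta_1>0$. Consider the pair having only $r$-parameters, with $\eta_i^-=n\beta_i$ and $\eta_i^+=n\tilde\beta_i$ for all $i$. Uniformly for complex $|w|\le1/2$,
$$\frac{m(w/n)}n\longrightarrow\sum_i\Big(\frac{\beta_i}{1-\beta_iw}+\frac{\tilde\beta_i}{1+\tilde\beta_iw}\Big)=\Lambda+w^2+O(w^3).$$
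So its minimizer is $o(1/n)$. Hence $\mu/n\to\Lambda$, $\sigma/n\to1$ and, after centring, $\omega_n\to\omega$.

In this model $\lambda$ dominates a geometric variable with ratio $r_1^+r_1^-=1-O(1/n)$. By the convergence already proved, $F_\omega(-\Lambda+\epsilon)=O(\epsilon)$. Thus $F_\omega$ is continuous on $\mathbb R$. By monotonicity, the convergence extends to $x\le x_\omega$ for every sequence.

**Moments and the mean.** Theorem 1(a) gives tightness and convergence of all moments. Let $\chi$ have law $F_\omega$. It has exponential tails, and it is nondegenerate because $F_\omega$ is continuous. By (2.8) and Fatou's lemma, for small $w>0$,
$$1+w\,\mathbb E\chi+\tfrac12w^2\,\mathbb E\chi^2+O(w^3)=\mathbb Ee^{w\chi}\le\Phi_\omega(w)=1+O(w^3).$$
Since $\mathbb E\chi^2>0$, this forces $\mathbb E\chi<0$. ∎

## 6. Proofs of Theorem 1(b) and Corollary 2

The upper bounds on $\mu-\mathbb E\lambda$ and $\operatorname{Var}\lambda$ follow from Theorem 1(a). Suppose one of the lower bounds fails. Then there is a sequence with $\sigma\to\infty$ along which $(\mu-\mathbb E\lambda)/\sigma\to0$ or $\operatorname{Var}\lambda/\sigma^2\to0$. By compactness of $\Omega$ we may assume $\omega_n\to\omega$. Then $F_\omega$ has zero mean or zero variance, contradicting Theorem 3. ∎

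For Corollary 2, take $r_i^-=e^{-a_i/n}$, $r_j^+=e^{-b_j/n}$, and no other parameters. Then $\lambda/n\Rightarrow G$. The function $m(z/n)/n$ converges, with its derivatives, to $\sum_i(a_i-z)^{-1}+\sum_j(b_j+z)^{-1}$. Hence $\mu_n/n\to\mu$ and $\sigma_n/n\to\sigma>0$. Apply Theorem 1 and let $n\to\infty$. Part (a) supplies the uniform integrability. ∎

## 7. Proof of Theorem 4

For $(p_+^n,p_-^n)$, the quantities $f,m,\mu,\sigma$ become $nf,nm,n\mu,\sigma_n$. The almost sure statement follows from Theorem 1(a) and the Borel–Cantelli lemma. Below, $F_l,g_l,h_l,X_s,Y_s$ refer to $(p_+^n,p_-^n)$.

For the Poisson model $p_\pm=(1,0,0)$ with $\alpha_\pm=1-2w_\pm n^{-1/3}$, statements (ii) and (iii) are [BR2, Theorem 3.3]. The function $H$ defined there is continuous in $(x,w_+,w_-)$. It therefore suffices to show that, whenever $\sigma_n\log\alpha_\pm\to-2w_\pm$, the limits in (ii) and (iii) exist and do not depend on $p_\pm$.

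**Parts (i) and (ii).** Here $\alpha_+\alpha_-$ is eventually bounded away from $1$. Filling the empty corner with a geometric variable of ratio $\alpha_+\alpha_-$ changes $L^{(n)}$ by a tight amount. It produces the variable $\lambda$ of a compatible pair whose mean function is
$$\hat m(s)=nm(s)+\frac{\alpha_+}{e^s-\alpha_+}+\frac{\alpha_-e^s}{1-\alpha_-e^s}.$$

In case (i), $(\hat m(w/\sigma_n)-n\mu)/\sigma_n\to w^2$ with all derivatives. Theorem 3 applies with $\omega=0$.

In case (ii), say with $\alpha_+\to1$, the limit is $w^2+1/(w+2w_+)$ on $w>-2w_+$. This function has a unique nondegenerate minimum. So $(\hat\mu-n\mu)/\sigma_n$, $\hat\sigma/\sigma_n$ and $\hat\omega_n$ converge to limits that depend only on $w_+$. Theorem 3 again applies.

**Part (iii).** Suppose first that $w_++w_-\ne0$. Use (2.5) with $s=\log\alpha_+$, $s'=-\log\alpha_-$ and $l=\lfloor n\mu+x\sigma_n\rfloor$.

By (i), $F_l\to F_{\rm GUE}(x)>0$. By (ii), the four values of $g_l$ and $h_l$ in (2.5) have limits independent of $p_\pm$. So do $\sigma_n(1-\vartheta)$ and $\vartheta^{l+1}e^{nf(s')-nf(s)}$, by Taylor expansion. Hence $S_l/\sigma_n$ has a limit independent of $p_\pm$.

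For $l'<l$,
$$S_l-\vartheta^{l-l'}S_{l'}=\sum_{l'<k\le l}\vartheta^{l-k}\,\mathbb P(L^{(n)}\le k).$$
Let $\Psi$ be any subsequential limit of the rescaled distribution functions. The last display determines all the integrals $\int_{x'}^xe^{-2(w_++w_-)(x-y)}\Psi(y)\,dy$, independently of $p_\pm$. These integrals determine $\Psi$.

The case $w_++w_-=0$ follows from monotonicity of $L^{(n)}$ in $\alpha_+$ and continuity of $H$.

**Part (iv).** Let $s=s_n\to s_+$. Fix $0<s_1<s_2<s_+$ and $\mu'$ with $\mu<\mu'<m(s_1)$, and put $l=\lfloor n\mu'\rfloor$.

By (2.8), each of $F_l$, $g_l(0)$ and $h_l(0)$ tends to $1$. Since $S_l\ge0$, formula (2.5) gives
$$g_l(s_2)h_l(s_1)\le\exp\big((s_2-s_1)(l+1-nm(s_1))\big)\longrightarrow0 .$$
As $h_l(s_1)\ge h_l(0)$, we get $g_l(s_2)\to0$.

Now take $\epsilon=y/\sqrt n$ in (2.7), with $y>0$. With probability tending to $1$ we have $X_{s+\epsilon}>l$, and on that event the ratio in (2.7) lies in $[h_l(0),1]$. Therefore
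$$\mathbb E\exp\Big(y\,\frac{X_s-nm(s)}{\sqrt n}\Big)\longrightarrow e^{y^2\sigma_+^2/2}\qquad(y>0).$$
This implies $(X_s-nm(s))/\sqrt n\Rightarrow\sigma_+N_+$. Indeed, the exponentially tilted laws have moment generating functions converging near $0$, so they converge weakly. The original laws then converge vaguely to the Gaussian law, hence weakly.

By (2.6) the same limit holds for $L_s^+$. The symmetric statements hold for $Y_{s'}$ and $L^-_{s'}$. For $s=\log\alpha_+$ we have
$$nm(s)=n\mu_*+\sigma_+x_+\sqrt n+O(1).$$
If $\alpha_-<e^{-s_-}$ is fixed, choose $s'\in(s_-,0)$ with $\alpha_-<e^{-s'}$. Then $L^{(n)}(0,\alpha_-)$ is stochastically dominated by $L_{s'}^-$, and $L^-_{s'}/n\to m(s')<\mu_*$ in probability. So (iv) follows from (2.2).

**Part (v).** Let $s=\log\alpha_+$, $s'=-\log\alpha_-$ and $l=\lfloor n\mu_*+x\sqrt n\rfloor$. Then $\vartheta\to e^{s_+-s_-}>1$. Put
$$V_l=F_l\,g_l(s)h_l(s'),\qquad\tilde V_l=F_l\,g_l(s')h_l(s),\qquad\Theta_l=\vartheta^le^{nf(s')-nf(s)}.$$
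By (2.5),
$$\mathbb P(L^{(n)}\le l)=S_l-\vartheta S_{l-1}=V_l+\frac\vartheta{1-\vartheta}\big(\Delta V_l-\Theta_l\Delta\tilde V_l\big).$$

Let $\epsilon_n$ be the largest mass of an atom of $X_s$ or $Y_{s'}$. The central limit theorems above give $\epsilon_n\to0$. Since $F_{l-1}\to1$, it follows that $\Delta V_l\to0$.

By (2.3) and monotonicity in $s$,
$$\Theta_l\Delta g_l(s')\le\Delta g_l(s)\le\epsilon_n,\qquad\Theta_l\Delta h_l(s)\le\Delta h_l(s')\le\epsilon_n .$$
For large $n$ and all $k\ge l$, (2.3) also gives
$$\Theta_k\kappa_k\tilde\kappa_k=\frac{\Delta g_k(s)\,\Delta h_k(s')}{h_{k-1}(s)\,g_{k-1}(s')}\le\frac{\epsilon_n^2}{h_{l-1}(0)\,g_{l-1}(0)}\le2\epsilon_n^2 .$$
By (2.4), $F_{l-1}=\prod_{k\ge l}(1-\kappa_k\tilde\kappa_k)^{k-l+1}$. Hence
$$\Theta_l\Delta F_l\le\Theta_l(1-F_{l-1})\le2\epsilon_n^2\sum_{j\ge0}(j+1)\vartheta^{-j}\longrightarrow0 .$$

All three factors of $\tilde V_l$ lie in $[0,1]$, so $\Theta_l\Delta\tilde V_l\to0$. Therefore
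$$\mathbb P(L^{(n)}\le l)=g_l(s)h_l(s')+o(1).$$
The right side converges to the product of the two Gaussian distribution functions, which proves (v). ∎

## References

- [BBP] J. Baik, G. Ben Arous, S. Péché, Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices, *Ann. Probab.* 33 (2005).
- [BDJ] J. Baik, P. Deift, K. Johansson, On the distribution of the length of the longest increasing subsequence of random permutations, *J. Amer. Math. Soc.* 12 (1999).
- [BR1] J. Baik, E. M. Rains, Algebraic aspects of increasing subsequences, *Duke Math. J.* 109 (2001).
- [BR2] J. Baik, E. M. Rains, Limiting distributions for a polynuclear growth model with external sources, *J. Stat. Phys.* 100 (2000).
- [BKM] J. Baslingker, M. Krishnapur, M. Madiman, Log-concavity in one-dimensional Coulomb gases and related ensembles, arXiv:2412.15116.
- [Bax] G. Baxter, Polynomials defined by a difference system, *J. Math. Anal. Appl.* 2 (1961).
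- [BO] A. Borodin, A. Okounkov, A Fredholm determinant formula for Toeplitz determinants, *Integral Equations Operator Theory* 37 (2000).
- [BP] A. Borodin, S. Péché, Airy kernel with two sets of parameters in directed percolation and random matrix theory, *J. Stat. Phys.* 132 (2008).
- [D] E. Dimitrov, Airy wanderer line ensembles, arXiv:2408.08445.
- [EK] N. El Karoui, Tracy–Widom limit for the largest eigenvalue of a large class of complex sample covariance matrices, *Ann. Probab.* 35 (2007).
- [E] E. Emrah, Limit shape and fluctuations for exactly solvable inhomogeneous corner growth models, arXiv:1612.08521.
- [EGO] E. Emrah, N. Georgiou, J. Ortmann, Coupling derivation of optimal-order central moment bounds in exponential last-passage percolation, arXiv:2204.06613.
- [EJS1] E. Emrah, C. Janjigian, T. Seppäläinen, Flats, spikes and crevices: the evolving shape of the inhomogeneous corner growth model, arXiv:1908.09319.
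- [EJS2] E. Emrah, C. Janjigian, T. Seppäläinen, Optimal-order exit point bounds in exponential last-passage percolation via the coupling technique, *Probab. Math. Phys.* 4 (2023).
- [GTW] J. Gravner, C. A. Tracy, H. Widom, A growth model in a random environment, *Ann. Probab.* 30 (2002).
- [J1] K. Johansson, Shape fluctuations and random matrices, *Comm. Math. Phys.* 209 (2000).
- [J2] K. Johansson, On some special directed last-passage percolation models, *Contemp. Math.* 458 (2008).
- [LR] M. Ledoux, B. Rider, Small deviations for beta ensembles, *Electron. J. Probab.* 15 (2010).
- [R] E. M. Rains, A mean identity for longest increasing subsequence problems, arXiv:math/0004082.
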